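\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
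\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Strong limits and outliers for contracted tensor ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a real symmetric Wigner tensor of order $d$ and dimension $N$. For fixed $d$ and entries with bounded moments of all orders, Au and Garza-Vargas showed that the matrix contractions of $T$ behave in distribution like a semicircular family. We find the asymptotic operator norm of every polynomial in these matrices, for arbitrary contracting tensors. The limit is an explicit finite rank perturbation of a semicircular family. Our result holds when the entries have tails $o(t^{-p})$ with $p\ge4$ and $d=O(N^{p/(p+2)})$, and when they are sub-Gaussian and $d=o(N/\log N)$. The exponent $4$ and both ranges of $d$ are optimal. We locate the outliers of a single contraction and, for fixed $d$, give a necessary and sufficient condition for strong convergence to the semicircular family. For the bulk spectrum we need only uniformly integrable squares. The semicircular approximation then holds for $d=o(N)$, and for fixed $d$ it holds simultaneously for all contracting vectors.
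\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Wigner's semicircle law describes most of the eigenvalues of a random symmetric matrix. That there are no others is a separate theorem, which requires a fourth moment \cite{BY88}. For several matrices, the corresponding two statements are convergence in noncommutative distribution and \emph{strong} convergence, in which the operator norm of every polynomial also converges \cite{HT05,And13}. For matrices obtained by contracting one random tensor, the first statement is known. This paper is about the second.

\begin{definition}[Symmetric tensors]
Let $\cS_k\subset(\R^N)^{\otimes k}$ be the space of symmetric tensors of order $k$, with the Euclidean norm. We write $Y\odot Y'$ for the orthogonal projection of $Y\otimes Y'$ onto the symmetric tensors. If $Y\in\cS_k$ and $U\in\cS_j$ with $j\le k$, the \emph{contraction} $Y[U]\in\cS_{k-j}$ is defined by $\inn{Y[U]}{V}=\inn{Y}{V\otimes U}$. For $\alpha\in\{0,1,\ldots\}^N$ with $|\alpha|=k$, let $E_\alpha$ be the unit vector in the direction of $e_1^{\otimes\alpha_1}\odot\cdots\odot e_N^{\otimes\alpha_N}$. These vectors form an orthonormal basis of $\cS_k$, and we put $Y_\alpha=\inn{Y}{E_\alpha}$.
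\end{definition}

\begin{definition}[Wigner tensor]\label{defn:wigner}
Let $d=d(N)\ge3$ and $q=d-2$. A \emph{Wigner tensor} is a random tensor $T=\sum_{|\alpha|=d}\xi_\alpha E_\alpha$, where the $\xi_\alpha$ are independent real random variables of mean zero and variance one. Their laws may depend on $N$ and $\alpha$. The \emph{contracted tensor ensemble} consists of the $N\times N$ matrices
\[
 M(U)=\sqrt{\frac{d(d-1)}{N}}\;T[U],\qquad U\in\cS_q.
\]
\end{definition}

Gaussian $\xi_\alpha$ give the Gaussian orthogonal tensor ensemble (GOTE). Au and Garza-Vargas \cite{AGV23} considered fixed $d$, entries with bounded moments of all orders, and deterministic \emph{pure} contractions $U_i=u^{(i,1)}\odot\cdots\odot u^{(i,q)}$ by unit vectors. They proved that the normalized mixed moments of the $M(U_i)$ are asymptotically those of a semicircular family of covariance $\inn{U_i}{U_j}$. The operator norm behaves differently: Mukherjee and Talukdar \cite{MT25} showed that $M(u^{\otimes q})$ has two outliers for the GOTE when $d\ge4$. This raises the following questions.
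\begin{enumerate}[label=(Q\arabic*)]
\item What is the strong limit of the ensemble?
\item When is this limit the semicircular family?
\item How many moments are needed, and how fast may $d$ grow?
\item May the contracting vectors depend on $T$?
\end{enumerate}

The answers involve a second invariant of the contracting tensors, besides their Gram matrix.

\begin{definition}[Occupation matrix]
For $U,V\in\cS_k$, define the $N\times N$ matrix $\gamma(U,V)$ by
\[
 \gamma(U,V)_{lm}=k\,\inn{U[e_m]}{V[e_l]}.
\]
The matrix $\gamma(U)=\gamma(U,U)$ is positive semidefinite with trace $k\|U\|^2$. In the language of bosons, it is the one-particle density matrix of $U$. We set $\tn{U}^2=\|U\|^2+\|\gamma(U)\|$.
\end{definition}

For $U\in\cS_q$ we have $\|U\|\le\tn{U}\le\sqrt{d-1}\,\|U\|$, so the two norms are equivalent when $d$ is fixed.

\begin{definition}[Limit model]\label{defn:model}
Let $\cF$ be the full Fock space over $\cS_q$, with vacuum $\Omega$ and left creation operators $\ell(U)$. Here and below, Hilbert spaces are complexified. The operators $s(U)=\ell(U)+\ell(U)^*$ form a semicircular family of covariance $\inn{U}{V}$. On
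\[
 \cH=\C^N\oplus(\cS_{d-1}\otimes\cF)
\]
define $x(U)=\cc(U)+\cc(U)^*$, where
\[
 \cc(U)w=\sqrt{d-1}\,(w\odot U)\otimes\Omega\quad(w\in\C^N),\qquad \cc(U)(Y\otimes f)=Y\otimes\ell(U)f.
\]
An $N\times N$ matrix $D$ acts on $\cH$ as $D\oplus0$.
\end{definition}

Thus $x(U)$ is a finite rank perturbation of $0\oplus(1\otimes s(U))$. Given $U_1,\ldots,U_r$, we write $M$, $x$ and $s$ for the corresponding $r$-tuples. We use the tail condition
\begin{equation}\tag{$\mathrm{T}_p$}
 \sup_{N,\alpha}\pr(|\xi_\alpha|>t)=o(t^{-p})\qquad\text{as }t\to\infty.
\end{equation}
Our main result answers (Q1).

\begin{theorem}\label{thm:main}
Let $U_1,\ldots,U_r\in\cS_q$ be deterministic with $\tn{U_i}=O(1)$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\mathrm T_p)$ holds for some $p\ge4$, and $d=O(N^{p/(p+2)})$;
\item $\E e^{t\xi_\alpha}\le e^{Ct^2}$ for all $t,N,\alpha$ and some constant $C$, and $d=o(N/\log N)$;
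\item $(\mathrm T_p)$ holds for some $2<p<4$, $d$ is fixed, and $\sum_\beta|(U_i)_\beta|^p=O(N^{p/2-2})$ for each $i$.
\end{enumerate}
Let $D=(D_1,\ldots,D_{r'})$ be deterministic $N\times N$ matrices of norm $O(1)$ and rank $o(N)$. Then, for every noncommutative $*$-polynomial $P$ with matrix coefficients of fixed size,
\[
 \|P(M,D)\|-\|P(x,D)\|\longrightarrow0\qquad\text{in probability}.
\]
The convergence is almost sure in case \textup{(b)}, and in case \textup{(a)} if $d$ is fixed and $p>6$.
\end{theorem}

For one matrix the model can be diagonalized. Put $f(t)=2$ for $t\le1$ and $f(t)=\sqrt t+1/\sqrt t$ for $t>1$.

\begin{corollary}[Outliers]\label{cor:outliers}
Assume \textup{(a)} or \textup{(b)}. Let $U\in\cS_q$ be a deterministic unit tensor, and let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $\gamma(U)$. For each fixed $k$, the $k$-th largest eigenvalue of $M(U)$ satisfies
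\[
 \frac{\lambda_k(M(U))-f(\gamma_k)}{\sqrt{1+\gamma_1}}\longrightarrow0\qquad\text{in probability}.
\]
The same holds for $-M(U)$.
\end{corollary}

\begin{example}
Since $\sum_k\gamma_k=d-2$, at most $d-3$ of the $\gamma_k$ exceed $1$. If $U$ is proportional to $u_1^{\otimes m_1}\odot\cdots\odot u_j^{\otimes m_j}$ with $u_1,\ldots,u_j$ orthonormal, then the nonzero $\gamma_k$ are $m_1,\ldots,m_j$. For fixed $d$, each repeated vector therefore produces one pair of outliers. If $d=4$ and $U$ is proportional to $u\odot u'$ for unit vectors with $\inn{u}{u'}=t$, the two largest $\gamma_k$ are $(1\pm|t|)^2/(1+t^2)$.
\end{example}

We say that $M$ \emph{converges strongly} to a semicircular family if, for every scalar polynomial $P$, the normalized trace and the norm of $P(M)$ converge in probability to the trace and the norm of $P$ evaluated on that family. The next theorem answers (Q2).

\begin{theorem}\label{thm:criterion}
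Fix $d$ and assume $(\mathrm T_4)$. Let $U_1,\ldots,U_r\in\cS_q$ be deterministic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that the $U_i$ are orthonormal. Then $M$ converges strongly to a free standard semicircular family if and only if $\limsup_N\varrho_N\le1$, where
\[
 \varrho_N=\Big\|\sum_{i,j=1}^r\gamma(U_i,U_j)\otimes\gamma(U_i,U_j)\Big\|.
\]
\item Suppose that $U_i=u^{(i,1)}\odot\cdots\odot u^{(i,q)}$ for unit vectors $u^{(i,j)}$, and that each $\inn{U_i}{U_{i'}}$ converges. Then $M$ converges strongly to the semicircular family with the limiting covariance if and only if both of the following hold:
\begin{itemize}
\item $\inn{u^{(i,j)}}{u^{(i,j')}}\to0$ for all $i$ and all $j\ne j'$;
\item for each $i\ne i'$, either $\min_\pm\|U_i\pm U_{i'}\|\to0$, or $d\ge4$ and $\inn{u^{(i,j)}}{u^{(i',j')}}\to0$ for all $j,j'$.
\end{itemize}
\end{enumerate}
\end{theorem}

For instance, let $d=3$ and let $u,u'$ be orthonormal. The matrices $M(u)$ and $M(u')$ are asymptotically free, and no linear combination of them has outliers. Nevertheless, they are not strongly asymptotically free.

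The bulk spectrum requires much less, and for it the answer to (Q4) is yes.

\begin{theorem}\label{thm:bulk}
Assume only that the $\xi_\alpha^2$ are uniformly integrable over all $N$ and $\alpha$. Let $P$ be a self-adjoint scalar polynomial, and let $\Delta(U_1,\ldots,U_r)$ be the L\'evy distance between the empirical spectral distribution of $P(M)$ and the law of $P(s)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=o(N)$ and the $U_i$ are deterministic with $\|U_i\|\le1$, then $\Delta\to0$ in probability.
\item If $d$ is fixed and $\varepsilon>0$, then for all large $N$,
\[
 \pr\Big[\sup\Delta(U_1,\ldots,U_r)>\varepsilon\Big]\le e^{-N},
\]
where the supremum is over all pure contractions by unit vectors.
\end{enumerate}
\end{theorem}

In (ii) one may, for example, contract along an eigenvector of $T$ itself. The hypotheses of Theorem \ref{thm:main} are sharp, which completes our answer to (Q3).

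\begin{proposition}[Optimality]\label{prop:sharp}
Let the $\xi_\alpha$ have a common law that does not depend on $N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix $d$. For $U=e_1^{\otimes q}$, the conclusion of Theorem \ref{thm:main} holds if and only if $(\mathrm T_4)$ does. For $U=u^{\otimes q}$ with $u=N^{-1/2}(1,\ldots,1)$, it holds if and only if $(\mathrm T_{2d/(d-1)})$ does.
\item If $p\ge4$ and $N^{p/(p+2)}\ll d\ll N$, the conclusion fails for some law satisfying $(\mathrm T_p)$ and some $U$ with $\tn{U}\le\sqrt2$.
\item If $d=o(N)$ and $\liminf d\log N/N>0$, the conclusion fails for the GOTE and some $U$ with $\tn{U}\le\sqrt2$.
\end{enumerate}
\end{proposition}

\begin{remark}
The range $d=o(N)$ in Theorem \ref{thm:bulk} is also sharp. Take the GOTE, $q=\lfloor tN\rfloor$ with $0<t<1$, and $U$ the normalization of $e_1\odot\cdots\odot e_q$. By \eqref{eq:entries} below, $M(U)$ has independent entries, with off-diagonal variances $(1+\ind_{k\le q})(1+\ind_{l\le q})/N$. The limiting spectral distribution has moments $m_2=(1+t)^2$ and $m_4=2(1+t)^2(1+3t)>2m_2^2$, so it is not a semicircle law.
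\end{remark}

The proofs write contractions in terms of bosonic creation operators. The commutation relations give the covariance of the ensemble up to an error $O(d/N)$. They also split $M(U)$ into a mean-field part and a remainder of small variance, and this remainder is responsible for the thresholds on $d$. We compare the mean-field part with its free model using \cite{BvH24,BCSvH26}, and we identify that model with $x$ by a uniqueness theorem for Toeplitz algebras. Section \ref{sec:background} collects these tools. Section \ref{sec:proofs} proves the main results from three lemmas, whose proofs are in Section \ref{sec:technical}.

\subsubsection*{Notation}
Limits are taken as $N\to\infty$. We write $\tr$ for the normalized trace and $\tau$ for the vacuum state. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_1}$ are the operator, Frobenius and trace norms. We put $\|X\|_{2k}=(\tr|X|^{2k})^{1/2k}$, with $\tr\otimes\tau$ in place of $\tr$ for operators. The Hausdorff distance is $d_H$. Positive constants $C,c_0$ do not depend on $N$ and may change from line to line.

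\subsection{Extensions}\label{sec:extensions}
Call $\alpha$ \emph{exceptional} if it has at most two nonzero coordinates. In \cite{AGV23}, the variances $\theta_\alpha$ of the exceptional $\xi_\alpha$ are not prescribed, and the diagonal variables $\xi_{de_k}$ need not be centered. For fixed $d$ we can allow this too, keeping our other hypotheses.

Theorem \ref{thm:bulk} then holds unchanged. Theorem \ref{thm:main} holds once the definition of $\cc(U)$ on $\C^N$ is replaced by
\[
 \cc(U)w=\sqrt{d-1}\,\Theta^{1/2}(w\odot U)\otimes\Omega.
\]
Here $\Theta$ multiplies $E_{(d-1)e_k}$ by $\bar\theta_k=\frac1N\sum_{l\ne k}\theta_{(d-1)e_k+e_l}$ and fixes the other basis vectors of $\cS_{d-1}$. We prove this in Section \ref{sec:proof_extension}. Together, these two statements contain the almost sure convergence theorem of \cite{AGV23}.

\subsection{Comparison with existing results}
The semicircle law for a contraction of the GOTE is due to Goulart, Couillet and Comon \cite{GCC22}. Universality and the joint distribution are due to Au and Garza-Vargas \cite{AGV23}. Bonnin \cite{Bon24} studied tensor-valued contractions, and Bonnin and Imbert \cite{BI26} found the bulk limits of flat contractions of heavy-tailed tensors.

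Outliers were observed for hypergraph adjacency matrices in \cite{MPT24}. The closest work to ours is that of Mukherjee and Talukdar \cite{MT25}. For the GOTE, they determine the bulk and the extreme eigenvalues of $M(u^{\otimes q})$ in all regimes of $d$, and they obtain results on eigenvectors and fluctuations. They also find the extreme eigenvalues of $M(u\odot u')$ for $d=4$. For $u^{\otimes q}$, they extend the limits of the extreme eigenvalues to bounded entries and $d=o(N/\log N)$, under a delocalization condition on $u$ when $d$ grows. These cases of Corollary \ref{cor:outliers} are therefore not new. Their edge results concern a single matrix. We treat joint strong limits and arbitrary contracting tensors, with optimal tail assumptions and no delocalization. On the other hand, we prove nothing about fluctuations or rates of convergence.

The inequalities of \cite{BBvH23,BvH24,BCSvH26} are an essential input. The strong semicircular limit in \cite{BBvH23} requires an isotropy condition, which fails here, as noted in \cite{AGV23}. For Wigner matrices, $(\mathrm T_4)$ is the condition of Lee and Yin \cite{LY14} for edge universality. Our proof of Theorem \ref{thm:criterion}(i) adapts the arguments of \cite{Haa79,CHH88} on weak containment in the regular representation. Uniform control of the bulk over the sphere appears in spin glass theory, for Gaussian disorder \cite{Sub21} and for disorder satisfying a log-Sobolev inequality \cite{Ho25}. Our use of convex concentration for polynomials follows \cite{MS12}.

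\section{Background}\label{sec:background}

\subsection{Creation and annihilation operators}
For $w\in\R^N$ and $Y\in\cS_k$, put $a^*(w)Y=\sqrt{k+1}\,w\odot Y$ and $a(w)Y=\sqrt k\,Y[w]$, and write $a_l=a(e_l)$. These operators are adjoint to each other. The $a_l$ commute, and
\begin{equation}\label{eq:ccr}
 a_l^*E_\beta=\sqrt{\beta_l+1}\,E_{\beta+e_l},\qquad a_la_m^*-a_m^*a_l=\delta_{lm},\qquad \sum_l a_l^*a_l=k\ \text{ on }\cS_k.
\end{equation}
In this notation $\gamma(U,V)_{lm}=\inn{a_mU}{a_lV}$. The map $w\mapsto a(w)U$ has Frobenius norm $\sqrt k\,\|U\|$, so
\begin{equation}\label{eq:tracenorm}
 \|\gamma(U,V)\|_{S_1}\le k\,\|U\|\,\|V\|\qquad(U,V\in\cS_k).
\end{equation}
We also have $\gamma(U,V)^{\mathsf T}=\gamma(V,U)$. By \eqref{eq:ccr},
\[
 \Gamma(U,V):=\big(\inn{a_l^*U}{a_m^*V}\big)_{l,m}=\inn{U}{V}1+\gamma(U,V).
\]
Hence $\|\Gamma(U,U)\|=\tn{U}^2$ and $\|\Gamma(U,V)\|\le\tn{U}\,\tn{V}$. The operators of Definition \ref{defn:model} satisfy
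\begin{equation}\label{eq:cstarc}
 \cc(U)^*\cc(V)=\Gamma(U,V)\oplus\inn{U}{V}1,
\end{equation}
and in particular $\|x(U)\|\le2\tn{U}$.

We can write $M(U)=\sum_\alpha\xi_\alpha A_\alpha(U)$, where
\begin{equation}\label{eq:entries}
 A_\alpha(U)_{kl}=N^{-1/2}\inn{E_\alpha}{a_k^*a_l^*U}=N^{-1/2}\sqrt{\alpha_k(\alpha_l-\delta_{kl})}\;U_{\alpha-e_k-e_l}.
\end{equation}
Applying \eqref{eq:ccr} twice gives
\begin{equation}\label{eq:totalmass}
 \sum_\alpha\|A_\alpha(U)\|_F^2=\frac{(N+q)(N+q+1)}{N}\,\|U\|^2.
\end{equation}

For a finite family $B=(B_\alpha)$ of Hermitian matrices, define the seminorms
\[
 \sigma(B)=\Big\|\sum_\alpha B_\alpha^2\Big\|^{1/2},\qquad v(B)=\sup_{\|G\|_F\le1}\Big(\sum_\alpha|\Tr B_\alpha G|^2\Big)^{1/2}.
\]
By duality, $\|\sum t_\alpha B_\alpha\|_F\le v(B)\|t\|_2$. In particular $\|B_\alpha\|_F\le v(B)$. Finally, let $\eta_{U,V}(B)=\sum_\alpha A_\alpha(U)BA_\alpha(V)$ for $B\in\mathrm M_N(\C)$.

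\begin{lemma}[Covariance]\label{lem:covariance}
Let $Q$ be an orthogonal projection on $\R^N$ such that $\|Q\Gamma(U,U)Q\|\le K$ and $\|Q\Gamma(V,V)Q\|\le K$. Then
\[
 \big\|Q\big(\eta_{U,V}(B)-\tr(B)\Gamma(U,V)\big)Q\big\|\le\frac{2Kd}{N}\|B\|,\qquad v(QA(U)Q)^2\le\frac{Kd}{N}.
\]
In particular, $\sigma(QA(U)Q)^2\le K(1+2d/N)$.
\end{lemma}

\begin{proof}
Let $w,w'$ be real unit vectors in the range of $Q$. The tensors $Y=a^*(w)U$ and $Y'=a^*(w')V$ have order $d-1$ and squared norm at most $K$. By \eqref{eq:entries},
\[
 \inn{w}{\eta_{U,V}(B)w'}=\frac1N\sum_{l,m}B_{lm}\inn{a_l^*Y}{a_m^*Y'}=\tr(B)\inn{Y}{Y'}+\frac1N\sum_{l,m}B_{lm}\gamma(Y,Y')_{lm}.
\]
Here $\inn{Y}{Y'}=\inn{w}{\Gamma(U,V)w'}$, and the last term is at most $Kd\|B\|/N$ in modulus by \eqref{eq:tracenorm}. Taking real and imaginary parts gives the first bound.

For the second, it suffices to test real matrices $G=QGQ$. Put $Y_k=\sum_lG_{kl}a_l^*U$. Since $\sum_ka_k^*a_k=d$ on $\cS_d$,
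\[
 N\sum_\alpha|\Tr A_\alpha(U)G|^2=\Big\|\sum_ka_k^*Y_k\Big\|^2\le d\sum_k\|Y_k\|^2\le Kd\,\|G\|_F^2.
\]
The last assertion is the first bound with $V=U$ and $B=Q$.
\end{proof}

\subsection{Free probability and operator algebras}
We refer to \cite{NS06} for semicircular families. A \emph{pencil} is a polynomial $L(X)=b_0\otimes1+\sum_ib_i\otimes X_i$ with Hermitian matrix coefficients $b_i$.

\begin{theorem}[Linearization {\cite[Theorem 2.2]{HT05}}]\label{thm:linearization}
Let $X$ and $X'$ be finite self-adjoint tuples in unital $C^*$-algebras. If $\spec L(X)=\spec L(X')$ for every pencil $L$, then $X_i\mapsto X_i'$ extends to an isomorphism of the unital $C^*$-algebras that they generate.
\end{theorem}

Let $\fB$ be a unital $C^*$-algebra with linear maps $\eta_{ij}:\fB\to\fB$ for $i,j\le r$. A \emph{Fock system} for $(\fB,\eta)$ in a unital $C^*$-algebra consists of a unital $*$-homomorphism $\pi$ from $\fB$, elements $l_1,\ldots,l_r$, and a projection $\mathsf p$ commuting with $\pi(\fB)$, such that
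\[
 l_i^*\pi(B)l_j=\pi(\eta_{ij}(B)),\qquad \mathsf pl_i=0,\qquad B\mapsto\pi(B)\mathsf p\ \text{ is injective}.
\]

\begin{theorem}[Uniqueness {\cite[Theorem 2.1]{FR99}}]\label{thm:toeplitz}
For any two Fock systems for $(\fB,\eta)$, the assignment $\pi(B)\mapsto\pi'(B)$, $l_i\mapsto l_i'$ extends to an isomorphism from $C^*(\pi(\fB),l_1,\ldots,l_r)$ onto $C^*(\pi'(\fB),l'_1,\ldots,l'_r)$.
\end{theorem}

To match this with \cite{FR99}, take the Hilbert $\fB$-bimodule generated by symbols $\epsilon_i$ with $\inn{B\epsilon_i}{B'\epsilon_j}=\eta_{ij}(B^*B')$. A Fock system, represented faithfully on a Hilbert space, gives a Toeplitz representation $B\epsilon_iB'\mapsto\pi(B)l_i\pi(B')$. The range of $\mathsf p$ is orthogonal to the ranges of all these operators, and $\fB$ acts faithfully on it. The cited theorem says that the associated representation of the Toeplitz algebra is then faithful.

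For a free ultrafilter $\omega$ on $\mathbb N$, the \emph{ultraproduct} of a sequence of $C^*$-algebras is the $C^*$-algebra of bounded sequences $(X_N)$, modulo those with $\lim_\omega\|X_N\|=0$. Its norm is $\lim_\omega\|X_N\|$. The spectrum of a self-adjoint element is $\{\lambda:\lim_\omega\operatorname{dist}(\lambda,\spec X_N)=0\}$.

\subsection{Sums of independent random matrices}
Let $X=B_0+\sum_\alpha\zeta_\alpha B_\alpha$, where $B_0$ and the $B_\alpha$ are Hermitian $n\times n$ matrices and the $\zeta_\alpha$ are independent, real and centered, with variances $\theta_\alpha$. Its \emph{free model} is
\[
 X_{\rm free}=B_0\otimes1+\sum_\alpha\theta_\alpha^{1/2}B_\alpha\otimes s_\alpha,
\]
where $s_\alpha=\ell_\alpha+\ell_\alpha^*$ is a free standard semicircular family on a full Fock space. Note that $\|\sum B_\alpha\otimes\ell_\alpha\|=\sigma(B)$.

\begin{theorem}[Comparison with the free model]\label{thm:free}
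Let $\sigma$ and $v$ be the seminorms of the family $(\theta_\alpha^{1/2}B_\alpha)$, and suppose that $\|\zeta_\alpha B_\alpha\|\le R$ almost surely for all $\alpha$. Put $\varepsilon_X=(v\sigma)^{1/2}+v+R^{1/3}\sigma^{2/3}+R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With probability at least $1-2n^{-2}$, we have $d_H(\spec X,\spec X_{\rm free})\le C\varepsilon_X\log n$.
\item For every $k\ge1$, we have $\big|(\E\tr X^{2k})^{1/2k}-\|X_{\rm free}\|_{2k}\big|\le C_k\varepsilon_X$.
\end{enumerate}
Here $n\ge2$, $C$ is universal, and $C_k$ depends only on $k$.
\end{theorem}

Part (i) combines \cite[Theorem 2.6]{BvH24} with \cite[Theorem 2.2]{BCSvH26}. Part (ii) combines \cite[Theorem 2.9]{BvH24} with \cite[Theorem 2.7]{BBvH23}.

We also use the noncommutative Rosenthal inequality \cite{JX08}: for independent centered Hermitian random matrices $Z_\alpha$ and integers $m\ge1$,
\begin{equation}\label{eq:rosenthal}
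 \E\Tr\Big(\sum_\alpha Z_\alpha\Big)^{2m}\le C_m\Big[\Tr\Big(\sum_\alpha\E Z_\alpha^2\Big)^m+\sum_\alpha\E\Tr Z_\alpha^{2m}\Big].
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Setup}
When $d$ is large, the estimate $v^2\lesssim d/N$ in Lemma \ref{lem:covariance} is too weak for our purposes. The first lemma isolates the part of the ensemble that causes the factor $d$.

\begin{lemma}[Splitting]\label{lem:splitting}
If $\tn{U}\le1$, then $A_\alpha(U)=A'_\alpha+A''_\alpha$ for real symmetric matrices satisfying
\[
 v(A')^2\le\frac4N,\qquad\sigma(A')^2\le4,\qquad v(A'')^2\le\frac dN,\qquad\sigma(A'')^2\le\frac dN,\qquad\sum_\alpha\|A''_\alpha\|_F^2\le\frac{d^2}N.
\]
\end{lemma}

The second lemma disposes of sums with small variance under a tail condition.

\begin{lemma}[Negligible sums]\label{lem:negligible}
Let $\zeta_\alpha$ be independent centered variables satisfying $(\mathrm T_p)$ for some $p>2$. Let $B_\alpha$ be real symmetric $N\times N$ matrices such that, for some $c_0>0$,
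\[
 \max_\alpha\|B_\alpha\|_F\to0,\qquad\Lambda_N:=\sum_\alpha\|B_\alpha\|_F^p=O(1),\qquad\Big\|\sum_\alpha\E\zeta_\alpha^2\,B_\alpha^2\Big\|=O(N^{-c_0}).
\]
Then $\pr(\|\sum\zeta_\alpha B_\alpha\|>\varepsilon)\le o(1)\Lambda_N+O(N^{-2})$ for every $\varepsilon>0$.
\end{lemma}

For an $N\times N$ matrix $X$, let $\fd(X)$ be the infimum of those $\varepsilon$ for which $X$ is the sum of a matrix of rank at most $\varepsilon N$ and a matrix of norm at most $\varepsilon$. The third lemma is used only for Theorem \ref{thm:bulk}(ii).

\begin{lemma}[Uniform smallness]\label{lem:uniform}
Fix $d$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If the $\zeta_\alpha$ are independent and centered with $\E\zeta_\alpha^2\le\delta$, and $N\ge d$, then with probability at least $1-e^{-2N}$,
\[
 \fd\Big(\sum_\alpha\zeta_\alpha A_\alpha(u^1\odot\cdots\odot u^q)\Big)\le2\varepsilon\qquad\text{for all unit vectors }u^1,\ldots,u^q.
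\]
\end{lemma}

\subsection{The strong limit}
We begin with the deterministic part of the argument. Let
\[
 y_i=\sum_\alpha A_\alpha(U_i)\otimes s_\alpha
\]
be the free model of $M(U_i)$. A matrix $D$ acts on the same space as $D\otimes1$.

\begin{proposition}\label{prop:identification}
Suppose that $d=o(N)$ and $\tn{U_i}=O(1)$, and let $D$ be as in Theorem \ref{thm:main}. Then $\|P(y,D)\|-\|P(x,D)\|\to0$ for every $*$-polynomial $P$ with matrix coefficients.
\end{proposition}

\begin{proof}
It suffices to prove convergence along each free ultrafilter $\omega$. In the ultraproduct of the algebras $\mathrm M_N(\C)$, let $\fB$ consist of the elements $B=(B_N)$ for which
\[
 \lim_\omega N^{-1}\|B_N-\chi(B)1\|_{S_1}=0
\]
for some scalar $\chi(B)$. Then $\fB$ is a unital $C^*$-algebra, and $\chi(B)=\lim_\omega\tr B_N$ is a character on it. Each $D_j$ defines an element of $\fB$ with $\chi(D_j)=0$. By \eqref{eq:tracenorm} and $d=o(N)$, the matrices $\Gamma(U_i,U_j)$ define elements $\Gamma_{ij}\in\fB$ with $\chi(\Gamma_{ij})=\lim_\omega\inn{U_i}{U_j}$. We exhibit two Fock systems for the maps $\eta_{ij}(B)=\chi(B)\Gamma_{ij}$. Each lives in an ultraproduct of algebras of bounded operators.

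For the first, take $\pi(B)=(B_N\otimes1)$ and $l_i=(\sum_\alpha A_\alpha(U_i)\otimes\ell_\alpha)$. Let $\mathsf p$ be given by the projections onto $\C^N\otimes\Omega$. The element $l_i^*\pi(B)l_j$ is represented by $\eta_{U_i,U_j}(B_N)\otimes1$. By Lemma \ref{lem:covariance} with $Q=1$, it equals $\pi(\chi(B)\Gamma_{ij})$.

For the second, take $\pi'(B)=(B_N\oplus\chi(B)1)$ and $l_i'=(\cc(U_i))$. Let $\mathsf p'$ be given by the projections of $\cH$ onto $\C^N$. The map $\pi'$ is a $*$-homomorphism because $\chi$ is a character. The range of $\cc(U_j)$ lies in the second summand of $\cH$, so \eqref{eq:cstarc} gives
\[
 l_i'^*\pi'(B)l_j'=\chi(B)\,l_i'^*l_j'=\pi'(\chi(B)\Gamma_{ij}).
\]

In both systems the conditions on the projection are immediate. Theorem \ref{thm:toeplitz} gives an isomorphism sending $y_i$ to $x(U_i)$ and $D_j\otimes1$ to $D_j\oplus0$. An isomorphism preserves the norms of polynomials with matrix coefficients.
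\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\tn{U_i}\le1$ and that the $D_j$ are Hermitian. In case (b), set $p=8$, so that $(\mathrm T_p)$ holds in all cases.

In cases (a) and (b), write $A_\alpha(U_i)=A'_{i\alpha}+A''_{i\alpha}$ as in Lemma \ref{lem:splitting}. Then $\|A'_{i\alpha}\|_F^2\le4/N$ and $\sum_\alpha\|A'_{i\alpha}\|_F^2\le4N$, so $\sum_\alpha\|A'_{i\alpha}\|_F^p=O(N^{2-p/2})$. In case (c), take $A'_{i\alpha}=A_\alpha(U_i)$ and $A''_{i\alpha}=0$. Each of these matrices has at most $d^2$ nonzero entries, so \eqref{eq:entries} gives
\[
 \sum_\alpha\|A'_{i\alpha}\|_F^p\le CN^{2-p/2}\sum_\beta|(U_i)_\beta|^p=O(1).
\]
Using Lemma \ref{lem:covariance} in case (c), we have in all cases
\begin{equation}\label{eq:parameters}
 v(A'_i)^2\le C/N,\qquad\sigma(A'_i)\le C,\qquad\sum_\alpha\|A'_{i\alpha}\|_F^p\le C,\qquad\sigma(A''_i)^2\le d/N.
\end{equation}

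\subsubsection*{Step 1: Removing the remainder}
We claim that $\|\sum_\alpha\xi_\alpha A''_{i\alpha}\|\to0$ in probability. In case (a), we have $d/N=O(N^{-2/(p+2)})$ and
\[
 \sum_\alpha\|A''_{i\alpha}\|_F^p\le\Big(\frac dN\Big)^{p/2-1}\frac{d^2}N=\frac{d^{1+p/2}}{N^{p/2}}=O(1),
\]
so Lemma \ref{lem:negligible} applies. In case (b), $\E e^{t\xi_\alpha A''_{i\alpha}}\preceq e^{Ct^2(A''_{i\alpha})^2}$. The matrix Laplace transform bound \cite[Theorem 3.6]{Tro12} then gives
\[
 \pr\Big(\Big\|\sum_\alpha\xi_\alpha A''_{i\alpha}\Big\|>\varepsilon\Big)\le2N\exp(-c_0\varepsilon^2N/d),
\]
which is summable in $N$.

\subsubsection*{Step 2: Truncation}
Let $\xi'_\alpha$ be $\xi_\alpha\ind\{|\xi_\alpha|\le N^{1/4}\}$ minus its mean, and let $\zeta_\alpha=\xi_\alpha-\xi'_\alpha$. Since $|\zeta_\alpha|\le|\xi_\alpha|+1$, the $\zeta_\alpha$ satisfy $(\mathrm T_p)$. Also $\E\zeta_\alpha^2=O(N^{-(p-2)/4})$ uniformly in $\alpha$. By \eqref{eq:parameters} and Lemma \ref{lem:negligible}, $\|\sum_\alpha\zeta_\alpha A'_{i\alpha}\|\to0$ in probability. Together with Step 1, this shows that
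\[
 \|M(U_i)-M'_i\|\to0\quad\text{in probability},\qquad\text{where }M'_i=\sum_\alpha\xi'_\alpha A'_{i\alpha}.
\]

\subsubsection*{Step 3: Pencils}
Let $L$ be a pencil and $X=L(M',D)$. By \eqref{eq:parameters}, the parameters in Theorem \ref{thm:free} satisfy $\sigma=O(1)$, $v=O(N^{-1/2})$ and $R=O(N^{-1/4})$. Therefore $d_H(\spec X,\spec X_{\rm free})\to0$ almost surely. The free model of $M_i'$ differs from $y_i$ in norm by at most
\[
 2\sigma(A''_i)+2\sigma(A'_i)\max_\alpha\big|(\Var\xi'_\alpha)^{1/2}-1\big|=o(1).
\]
We conclude that
\begin{equation}\label{eq:pencils}
 d_H\big(\spec L(M,D),\spec L(y,D)\big)\to0\qquad\text{in probability}.
\end{equation}
In case (b), and in case (a) with $d$ fixed and $p>6$, the sums $\Lambda_N$ to which we applied Lemma \ref{lem:negligible} are $O(N^{2-p/2})$ and hence summable in $N$. In these cases \eqref{eq:pencils} holds almost surely.

\subsubsection*{Step 4: Polynomials}
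Every subsequence has a further subsequence along which \eqref{eq:pencils} holds almost surely for all pencils whose coefficients have rational real and imaginary parts. In the almost sure cases we keep the whole sequence. Fix an outcome in this event. The norms $\|M(U_i)\|$ are then bounded, so \eqref{eq:pencils} extends to all pencils.

Let $\omega$ be a free ultrafilter on the subsequence. In the ultraproducts, every pencil has the same spectrum at $(M,D)$ as at $(y,D)$. Theorem \ref{thm:linearization} gives $\lim_\omega\|P(M,D)\|=\lim_\omega\|P(y,D)\|$ for all $P$. Since $\omega$ is arbitrary, Proposition \ref{prop:identification} finishes the proof.
\end{proof}

\subsection{Outliers}
\begin{proof}[Proof of Corollary \ref{cor:outliers}]
Let $(w_j)$ be an orthonormal eigenbasis of $\gamma(U)$ with eigenvalues $(\gamma_j)$. By \eqref{eq:cstarc}, the vectors $\cc(U)^nw_j$, $n\ge0$, are mutually orthogonal. For fixed $j$ they span a reducing subspace for $x(U)$. On it, $x(U)$ is the Jacobi matrix $J_j$ with zero diagonal and off-diagonal entries $\sqrt{1+\gamma_j},1,1,\ldots$. On the complement of all these subspaces, $x(U)$ is a compression of $1\otimes s(U)$ and has norm at most $2$.

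Write $z=m+1/m$ with $|m|<1$. Then
\[
 \inn{w_j}{(z-J_j)^{-1}w_j}=\frac1{z-(1+\gamma_j)m}=\frac m{1-\gamma_jm^2}.
\]
Thus $\spec J_j=[-2,2]\cup\{\pm f(\gamma_j)\}$.

We apply Theorem \ref{thm:main} to $U/\kappa$, where $\kappa=\tn U=\sqrt{1+\gamma_1}$. Let $\Pi_k$ be the projection onto the span of $w_1,\ldots,w_k$. Deleting the first row and column of $J_j$ leaves an operator of norm $2$, so $\|(1-\Pi_{k-1})x(U)(1-\Pi_{k-1})\|=f(\gamma_k)$. The min-max principle now gives the upper bound on $\lambda_k$.

For the lower bound, pass to a subsequence along which $J_j/\kappa$ converges in norm to some $J_j^\infty$ for each $j\le k$. The spectral measure $\nu_j$ of $J_j^\infty$ at the first basis vector has $\|J_j^\infty\|$ in its support. Indeed, either that vector is cyclic, or $J_j^\infty$ vanishes outside its first $2\times2$ block. Fix $\varepsilon>0$ and let $\phi(t)=(t-\|J_k^\infty\|+\varepsilon)_+$. Then $\int\phi\,d\nu_j>0$ for all $j\le k$.

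For a polynomial $g$, we may take $\Pi_kg(x(U)/\kappa)\Pi_k$ as one of the matrices $D_j$. Approximating $\phi$ by polynomials, we obtain
\[
 \Big\|\Pi_k\phi(M(U)/\kappa)\Pi_k-\sum_{j\le k}\Big(\int\phi\,d\nu_j\Big)w_jw_j^{\mathsf T}\Big\|\to0\qquad\text{in probability}.
\]
So $\phi(M(U)/\kappa)$ has rank at least $k$ with probability tending to one. This is the lower bound. Finally, $-T$ satisfies the same hypotheses as $T$.
\end{proof}

\subsection{When the strong limit is semicircular}
\begin{proposition}\label{prop:criterion}
Fix $d$, and let $U_1,\ldots,U_r$ be orthonormal. Then $\|P(x)\|\to\|P(s)\|$ for every scalar polynomial $P$ if and only if $\limsup\varrho_N\le1$.
\end{proposition}

\begin{proof}
Write $\gamma_{ij}=\gamma(U_i,U_j)$, $\cc_i=\cc(U_i)$ and $\ell_i=\ell(U_i)$. For a word $\bi=i_1\cdots i_m$, define the Wick polynomial $W_\bi$ by
\[
 W_\emptyset=1,\qquad W_i=X_i,\qquad W_{ij\bi}=X_iW_{j\bi}-\delta_{ij}W_\bi.
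\]
Induction gives $W_\bi(s)=\sum_{k=0}^m\ell_{i_1}\cdots\ell_{i_k}\ell^*_{i_{k+1}}\cdots\ell^*_{i_m}$. In particular, the vectors $W_\bi(s)\Omega$ are orthonormal. Bounding the terms for each $k$ separately gives the Haagerup inequality of Bo\.zejko \cite{Boz99}:
\begin{equation}\label{eq:haagerup}
 \Big\|\sum_{|\bi|=m}t_\bi W_\bi(s)\Big\|\le(m+1)\|t\|_2.
\end{equation}

For $\bi$ of even length $m$, put $\gamma_\bi=\gamma_{i_1i_2}\cdots\gamma_{i_{m-1}i_m}$, with $\gamma_\emptyset=1$. We claim that for every word $\bi$ of length $m$ and every $w\in\C^N$,
\begin{equation}\label{eq:wick}
 W_\bi(x)w=\sum_{\substack{0\le k\le m\\ m-k\text{ even}}}\cc_{i_1}\cdots\cc_{i_k}\,\gamma_{i_{k+1}\cdots i_m}w.
\end{equation}
To prove this by induction, apply $\cc_i+\cc_i^*$ to the right side. The operator $\cc_i$ produces the terms for the word $i\bi$ that have $k\ge1$. By \eqref{eq:cstarc}, $\cc_i^*$ produces $\delta_{ii_1}W_{i_2\cdots i_m}(x)w$, together with $\gamma_{i\bi}w$ when $m$ is odd. This proves \eqref{eq:wick}. So the compression of $W_\bi(x)$ to $\C^N$ is $\gamma_\bi$ for even length and zero for odd length.

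Let $\Phi(B)=\sum_{i,j}\gamma_{ij}B\gamma_{ij}^{\mathsf T}$. This map is self-adjoint for the Frobenius inner product, and its norm is $\varrho_N$. For real unit vectors $w,w'$,
\begin{equation}\label{eq:phi}
 \sum_{|\bi|=2n}\inn{w}{\gamma_\bi w'}^2=\inn{ww^{\mathsf T}}{\Phi^n(w'w'^{\mathsf T})}\le\varrho_N^n.
\end{equation}

\subsubsection*{Sufficiency}
Put $\bar\varrho=\max(1,\varrho_N)$. We show that for large $N$,
\begin{equation}\label{eq:sandwich}
 \|P(s)\|\le\|P(x)\|\le\bar\varrho^{\,(\deg P)/4}\|P(s)\|.
\end{equation}
For large $N$ we have $\dim\cS_{d-1}>rN$, so some $Y\ne0$ is orthogonal to every $a^*(w)U_i$. The subspace $Y\otimes\cF$ reduces $x$, and $x$ acts there as $s$. This gives the lower bound.

Expand a polynomial $G$ of degree at most $m$ as $\sum t_\bi W_\bi$. Then $\|t\|_2\le\|G(s)\|$, so \eqref{eq:phi} and the Cauchy--Schwarz inequality give
\[
 |\inn{w}{G(x)w}|\le\sqrt{m+1}\;\bar\varrho^{\,m/4}\|G(s)\|.
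\]
Apply this to $G=H^*(P^*P)^kH$ for a fixed polynomial $H$. Taking $2k$-th roots and letting $k\to\infty$, we see that the spectral measure of $|P(x)|$ at $H(x)w$ is supported below the right side of \eqref{eq:sandwich}. The upper bound therefore holds on the reducing subspace generated by $\C^N$. On its orthogonal complement, $x$ agrees with $1\otimes s$. This proves \eqref{eq:sandwich}.

\subsubsection*{Necessity}
Suppose that $\varrho_N\ge\varrho>1$ along a subsequence. For every $n$,
\[
 \Tr\Phi^n(1)=\sum_{|\bi|=2n}\|\gamma_\bi\|_F^2\ge\Big\|\sum_{|\bi|=2n}\gamma_\bi\otimes\gamma_\bi\Big\|=\varrho_N^n.
\]
The matrix $\Phi(1)$ is positive semidefinite, and its trace is at most $(rq)^2$ by \eqref{eq:tracenorm}. Expand both copies of $\Phi(1)$ into eigenprojections in the identity $\Tr\Phi^{n+2}(1)=\inn{\Phi(1)}{\Phi^n(\Phi(1))}$. This produces unit vectors $w,w'$ for which the left side of \eqref{eq:phi} is at least $\varrho^n/(rq)^4$. Hence there is a unit coefficient vector $t=t(N)$ with
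\[
 \Big\|\sum_{|\bi|=2n}t_\bi W_\bi(x)\Big\|\ge\frac{\varrho^{n/2}}{(rq)^2}.
\]
Fix $n$ so that the right side is at least $2n+2$, and pass to a subsequence along which $t(N)$ converges. The limiting polynomial $P$ satisfies $\liminf\|P(x)\|\ge2n+2$ along this subsequence. But $\|P(s)\|\le2n+1$ by \eqref{eq:haagerup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The norms $\|M(U_i)\|$ are bounded in probability by Theorem \ref{thm:main}. The traces therefore converge by Theorem \ref{thm:bulk}, which is proved independently below. Only the norms are in question, and by Theorem \ref{thm:main} we may replace $M$ by $x$. So (i) is Proposition \ref{prop:criterion}.

For (ii), both conditions can be tested along subsequences; note that whether $\min_\pm\|U_i\pm U_{i'}\|\to0$ is decided by the limiting covariance. The norms $\|P(x)\|$ do not change if all the vectors are rotated together. We may thus assume that the $u^{(i,j)}$ lie in $\R^{rq}\subset\R^N$ and converge. Since $\|x(U)\|\le2\sqrt{d-1}\,\|U\|$, we may replace them by their limits.

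By Proposition \ref{prop:criterion}, strong convergence now means that $\varrho\le1$, where $\varrho$ is computed from an orthonormal basis of the span $\mathcal E$ of the $U_i$. The same proposition shows that this property passes to subspaces of $\mathcal E$. If $d=3$, then $\Phi(B)=\Tr(\Pi B)\Pi$, where $\Pi$ is the projection onto $\mathcal E$. So $\varrho=\dim\mathcal E$, which gives the claim. From now on, let $d\ge4$.

Suppose that $\varrho\le1$. Let $U$ be the normalization of one of the tensors $u^1\odot\cdots\odot u^q$. Restricting to $\R U$ gives $\|\gamma(U)\|\le1$. But $\gamma(U)$ has trace $q$, and its range lies in the span of the $u^j$. So the $u^j$ are linearly independent, and $\gamma(U)$ is the projection $\Pi$ onto their span. Let $w$ be the vector in this span with $\inn{w}{u^j}=\delta_{1j}$. Write $U=a^*(u^1)Y$, with $Y$ a multiple of $u^2\odot\cdots\odot u^q$. Then $a(w)U=Y$, and so
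\[
 \|w\|^2=\inn{w}{\gamma(U)w}=\|Y\|^2\le\|Y\|^2+\|a(u^1)Y\|^2=\|U\|^2=1.
\]
Since $\inn{w}{u^1}=1$, this forces $w=u^1$. By symmetry, the $u^j$ are orthonormal.

Next let $V\ne\pm U$ be the normalization of another $U_i$. Write $V=tU+\sqrt{1-t^2}\,V'$, where $V'\perp U$ is a unit tensor. For the map $\Phi$ of the orthonormal pair $(U,V')$,
\[
 q\ge\inn{\Pi}{\Phi(\Pi)}\ge\|\Pi\gamma(U)\Pi\|_F^2+\|\Pi\gamma(V')\Pi\|_F^2=q+\|\Pi\gamma(V')\Pi\|_F^2.
\]
Hence $a(w)V'=0$ for all $w$ in the range of $\Pi$, which means that $V'$ is a tensor over $\ker\Pi$. As $q\ge2$, it follows that $\gamma(U,V')=0$ and $\gamma(V)=t^2\Pi+(1-t^2)\gamma(V')$. So $t^2<1$ is an eigenvalue of $\gamma(V)$, which is a projection by the previous paragraph. Thus $t=0$, and the factors of $V$ are orthogonal to those of $U$.

Conversely, assume the two conditions. Normalize the $U_i$ and discard repetitions up to sign. We get an orthonormal basis of $\mathcal E$ with $\gamma_{ij}=\delta_{ij}\Pi_i$, where the $\Pi_i$ are mutually orthogonal projections. Then $\varrho=\|\sum_i\Pi_i\otimes\Pi_i\|=1$.
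\end{proof}

\subsection{The bulk}\label{sec:bulk}
\begin{proof}[Proof of Theorem \ref{thm:bulk}]
In case (i), let $Q$ be the spectral projection of $\sum_i\gamma(U_i)$ for the interval $[0,1]$. Its corank is at most $rd$. In case (ii), let $Q=1$. In both cases $\|Q\Gamma(U_i,U_i)Q\|\le C$. The error terms below are uniform in the $U_i$.

\subsubsection*{Step 1: The free model}
The mixed moments of the operators $Qy_iQ$ are sums over noncrossing pairings. Each term is the normalized trace of a product of nested applications of the maps $B\mapsto Q\eta_{U_i,U_j}(QBQ)Q$. By Lemma \ref{lem:covariance}, such a map sends $B$ to $\tr(QB)\,Q\Gamma(U_i,U_j)Q$, up to an error of norm $O(d/N)\|B\|$. The matrix $Q\Gamma(U_i,U_j)Q-\inn{U_i}{U_j}1$ has norm $O(1)$ and trace norm $O(d)$.

By induction, the matrix attached to a pairing is bounded, and it differs from $\prod\inn{U_i}{U_j}\cdot1$ by $O(d)$ in trace norm, where the product is over the pairs. So the mixed moments of $QyQ$ equal those of $s$ up to $O(d/N)$.

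\subsubsection*{Step 2: Bounded entries}
Suppose that $|\xi_\alpha|\le K$ for a constant $K$. Fix a pencil $L$ and an integer $k\ge1$, and let $F=\|L(QMQ)\|_{2k}$. By Lemma \ref{lem:covariance}, we have $\sigma=O(1)$ and $v+R=O(\sqrt{d/N})$ in Theorem \ref{thm:free}. With Step 1, this gives $(\E F^{2k})^{1/2k}=\|L(s)\|_{2k}+o(1)$.

The function $F$ is convex in $(\xi_\alpha)$, with Lipschitz constant $O(N^{-1/2k}\sqrt{d/N})$. Talagrand's convex concentration inequality \cite{Tal96} shows that for each $\varepsilon>0$ and large $N$,
\begin{equation}\label{eq:talagrand}
 \pr\big(\big|F-\|L(s)\|_{2k}\big|>\varepsilon\big)\le4\exp\big(-c_0N^{1+1/k}/d\big).
\end{equation}

In case (ii), this bound survives a union bound over all contracting vectors in a $\delta$-net of the sphere, which has at most $(3/\delta)^N$ points. Let $S$ be the supremum of $\|M(u^1\odot\cdots\odot u^q)\|_{2k}$ over unit vectors. With the probability just obtained, the maximum over the net is at most $3$. Multilinearity gives $S\le3+q\delta S$, so $S\le6$ when $q\delta\le1/2$. Moving the contracting vectors to the net then changes $F$ and $\|L(s)\|_{2k}$ by $O(\delta)$. Thus, with probability at least $1-e^{-2N}$, we have $|F-\|L(s)\|_{2k}|\le2\varepsilon$ for all pure contractions at once.

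Every mixed moment is a fixed linear combination of finitely many quantities $\tr L^{2k}$. To see this, let $\epsilon_{jk}$ be the matrix units of $\mathrm M_m(\C)$, with indices modulo $m$. For $t\in\R$ and $z\in\C^m$, put
\[
 L=t+\sum_{j=1}^m(z_j\epsilon_{j,j+1}+\bar z_j\epsilon_{j+1,j})\otimes X_{i_j}.
\]
Then $\tr L^{2m}$ is a polynomial in $(t,z,\bar z)$, and the coefficient of $t^mz_1\cdots z_m$ is $\binom{2m}{m}\tr(X_{i_1}\cdots X_{i_m})$. So every mixed moment of $QMQ$ approaches that of $s$, with the same uniformity. The laws of $P(s)$ are supported in a fixed compact interval. The method of moments therefore gives the theorem with $QMQ$ in place of $M$, with failure probability $O(e^{-2N})$ in case (ii).

\subsubsection*{Step 3: General entries}
Let $\delta>0$. By uniform integrability, we can truncate, center and rescale to write $\xi_\alpha=\xi'_\alpha+\zeta_\alpha$. Here the $\xi'_\alpha$ are uniformly bounded with mean zero and variance one, and the $\zeta_\alpha$ are centered with $\E\zeta_\alpha^2\le\delta$. Let $M(U_i)=M'_i+Z_i$ be the corresponding decomposition. Step 2 applies to $X_i=QM'_iQ$, and in particular we may assume that $\tr X_i^2\le2$.

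We have $\fd(M(U_i)-X_i)\le\fd(Z_i)+2rd/N$. In case (i), $\fd(Z_i)^3\le\tr Z_i^2$, and $\E\tr Z_i^2\le2\delta$ for large $N$ by \eqref{eq:totalmass}. In case (ii), Lemma \ref{lem:uniform} bounds $\fd(Z_i)$ uniformly. By taking $\delta$ small, we can thus make $\fd(M(U_i)-X_i)$ less than any given $\varepsilon'\in(0,1)$, with the required probability.

For $t\ge1$, each $X_i$ is the sum of a matrix of norm at most $t$ and a matrix of rank at most $2N/t^2$. Expanding $P$, we get
\[
 \fd\big(P(M)-P(X)\big)\le C_P\big(t^{-2}+\varepsilon't^{\deg P}\big).
\]
By Weyl's inequalities, the left side bounds the L\'evy distance between the two empirical spectral distributions. Choose $t$ large and then $\varepsilon'$ small.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
In all the examples, $\max_\alpha\|A_\alpha(U)\|\to0$ by Lemma \ref{lem:covariance}. If the conclusion of Theorem \ref{thm:main} holds, then $\pr(\|M(U)\|>K)\to0$ for any constant $K>2\sup_N\tn U$. Let $\tilde\xi_\alpha$ be independent copies of the $\xi_\alpha$. L\'evy's inequality \cite[Proposition 2.3]{LT91} gives
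\[
 \pr\Big(\max_\alpha|\xi_\alpha-\tilde\xi_\alpha|\,\|A_\alpha(U)\|>2K\Big)\le4\,\pr(\|M(U)\|>K)\to0.
\]
By independence and the bound $\pr(|\tilde\xi_\alpha|\le2)\ge3/4$, it follows that
\begin{equation}\label{eq:necessary}
 \sum_\alpha\pr\big(|\xi_\alpha|\,\|A_\alpha(U)\|>3K\big)\to0.
\end{equation}

(i) For $U=e_1^{\otimes q}$, at least $\binom{N-1}2$ indices have $\|A_\alpha(U)\|\ge N^{-1/2}$. So \eqref{eq:necessary} implies $(\mathrm T_4)$. For the flat vector, at least $\binom Nd$ indices have $\|A_\alpha(U)\|\ge N^{-(d-1)/2}$. So \eqref{eq:necessary} implies $(\mathrm T_p)$ with $p=2d/(d-1)$. The converses are cases (a) and (c) of Theorem \ref{thm:main}, since $q(1-p/2)=p/2-2$ for this value of $p$.

For (ii) and (iii), take $U=d^{-1/2}\sum_{k\le d}e_k^{\otimes q}$, and let $\Pi$ be the projection onto the first $d$ coordinates. For large $N$ we have $\gamma(U)=(q/d)\Pi$, so $\tn U\le\sqrt2$. By \eqref{eq:entries}, $A_{de_k}(U)_{kk}=\sqrt{(d-1)/N}$ for $k\le d$.

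(ii) We have $d^{1+p/2}N^{-p/2}\to\infty$. Choose a function $h$ decreasing to zero so slowly that $h(N)d^{1+p/2}N^{-p/2}\to\infty$. Take a symmetric law of variance one with $\pr(|\xi|>t)=h(t)t^{-p}$ for large $t$. It satisfies $(\mathrm T_p)$, but the $d$ indices $\alpha=de_k$ make the sum in \eqref{eq:necessary} diverge.

(iii) The entries $M(U)_{kk}$, $k\le d$, involve disjoint sets of variables $\xi_\alpha$. They are therefore independent Gaussians, of variance at least $(d-1)/N$. With probability tending to one, $\|\Pi M(U)\Pi\|\ge\sqrt{d\log d/N}$, which is bounded away from zero. But $\Pi$ has rank $o(N)$ and $\Pi x(U)\Pi=0$.
\end{proof}

\section{Proofs of the technical results}\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:splitting}}
For a real symmetric matrix $G$, put
\[
 \cA G=N^{-1/2}\sum_{k,l}G_{kl}a_k^*a_l^*U,\qquad\cA_2G=N^{-1/2}\sum_{k,l}G_{kl}a_ka_lU.
\]
Then $\Tr(A_\alpha(U)G)=\inn{E_\alpha}{\cA G}$. Use \eqref{eq:ccr} to move the annihilation operators to the right in $\inn{U}{a_la_ka_m^*a_n^*U}$. The result is
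\[
 \|\cA G\|^2=\frac{2\|U\|^2\|G\|_F^2+4\Tr(G\gamma(U)G)}{N}+\|\cA_2G\|^2.
\]
The first term on the right is a nonnegative quadratic form in $G$. It therefore equals $\|\cA_1G\|^2$ for some linear map $\cA_1$, and $\|\cA_1\|^2\le4/N$.

The map $(\cA_1G,\cA_2G)\mapsto\cA G$ is a well-defined isometry on a subspace of the direct sum of the two target spaces. Extending it by zero, we obtain contractions $S_1,S_2$ with $\cA=S_1\cA_1+S_2\cA_2$. Define real symmetric matrices by
\[
 \Tr(A'_\alpha G)=\inn{E_\alpha}{S_1\cA_1G},\qquad\Tr(A''_\alpha G)=\inn{E_\alpha}{S_2\cA_2G}.
\]
Then $A_\alpha(U)=A'_\alpha+A''_\alpha$, and
\begin{equation}\label{eq:split}
 \sum_\alpha\Tr(A'_\alpha G)^2\le\frac4N\|G\|_F^2,\qquad\sum_\alpha\Tr(A''_\alpha G)^2\le\frac1N\Big\|\sum_{k,l}G_{kl}a_ka_lU\Big\|^2.
\end{equation}
Passing to the symmetric part of $G$ extends both inequalities to all real matrices.

The first inequality gives $v(A')^2\le4/N$. Since $\|\cA_2G\|\le\|\cA G\|$, Lemma \ref{lem:covariance} gives $v(A'')^2\le d/N$. For a real unit vector $w$, sum \eqref{eq:split} over $G=e_kw^{\mathsf T}$, $k\le N$. This gives $\sum_\alpha\|A'_\alpha w\|^2\le4$ and
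\[
 \sum_\alpha\|A''_\alpha w\|^2\le\frac1N\sum_k\|a_ka(w)U\|^2=\frac{q-1}N\inn{w}{\gamma(U)w}.
\]
The right side is at most $d/N$. Summing it over an orthonormal basis gives $\sum_\alpha\|A''_\alpha\|_F^2\le q(q-1)/N$. \qed

\subsection{Proof of Lemma \ref{lem:negligible}}
Put $\rho_\alpha=\|B_\alpha\|_F$, discard the indices with $\rho_\alpha=0$, and let $\hat\zeta_\alpha=\zeta_\alpha\ind\{\rho_\alpha|\zeta_\alpha|\le1\}$. Fix an integer $m$ with $2m>p$ and $c_0m\ge3$. Since $\max\rho_\alpha\to0$, integrating the tail bound gives, uniformly in $\alpha$,
\[
 \pr(\hat\zeta_\alpha\ne\zeta_\alpha)=o(\rho_\alpha^p),\qquad|\E\hat\zeta_\alpha|=o(\rho_\alpha^{p-1}),\qquad\E\hat\zeta_\alpha^{2m}=o(\rho_\alpha^{p-2m}).
\]
So $\hat\zeta_\alpha=\zeta_\alpha$ for all $\alpha$ outside an event of probability $o(1)\Lambda_N$. Also $\|\sum\E\hat\zeta_\alpha B_\alpha\|\le o(1)\Lambda_N\to0$. Finally, $\Var\hat\zeta_\alpha\le\E\zeta_\alpha^2$ and $\Tr B_\alpha^{2m}\le\rho_\alpha^{2m}$, so \eqref{eq:rosenthal} gives
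\[
 \E\Big\|\sum_\alpha(\hat\zeta_\alpha-\E\hat\zeta_\alpha)B_\alpha\Big\|^{2m}\le CN^{1-c_0m}+o(1)\Lambda_N.
\]
Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:uniform}}
Constants in this proof depend only on $d$, and we take $\delta\le1$. Write $A_\alpha(u)$ for $A_\alpha(u^1\odot\cdots\odot u^q)$, and let $Z(u)=\sum_\alpha\zeta_\alpha A_\alpha(u)$.

Let $\mathcal N$ be the set of vectors $h$ with positive coordinates such that each $Nh_k^2$ is an integer and $\|h\|^2\le2$. Then $\#\mathcal N=\binom{2N}N\le4^N$. Every unit vector $u$ satisfies $|u_k|\le h_k$ for all $k$ for some $h\in\mathcal N$: take $Nh_k^2=\lfloor Nu_k^2\rfloor+1$.

Fix $h=(h^1,\ldots,h^q)\in\mathcal N^q$, and consider the box of all $u$ with $|u^j_k|\le h^j_k$ for all $j,k$. Put $\rho_\alpha=\|A_\alpha(h)\|_F$. By \eqref{eq:totalmass}, $\sum\rho_\alpha^2\le CN$. The entries of $A_\alpha(u)$ are multilinear in $u$ with nonnegative coefficients, and $A_\alpha(u)$ has rank at most $d$. So throughout the box,
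\[
 \|A_\alpha(u)\|_F\le\rho_\alpha,\qquad\|A_\alpha(u)\|_{S_1}\le\sqrt d\,\rho_\alpha.
\]

Call $\alpha$ \emph{bad} if $\rho_\alpha|\zeta_\alpha|>1$. The expected number of bad indices is at most $C\delta N$. By Chernoff's bound, there are more than $\varepsilon N/d$ of them with probability at most $(C\delta/\varepsilon)^{\varepsilon N/d}$. Outside this event, the bad indices contribute a matrix of rank at most $\varepsilon N$ to $Z(u)$, for every $u$.

Let $Y(u)=\sum_\alpha Y_\alpha(u)$ be the contribution of the other indices, so that $Y_\alpha(u)=\zeta_\alpha\ind\{\rho_\alpha|\zeta_\alpha|\le1\}A_\alpha(u)$. The function $\|Y(u)\|_{S_1}$ is convex in each $u^j$ separately. Its maximum over the box is therefore attained at one of the $2^{qN}$ vertices. At a fixed vertex,
\[
 \E\|Y\|_{S_1}\le\sqrt N\,(\E\|Z\|_F^2)^{1/2}+\sqrt d\sum_\alpha\E\big[\rho_\alpha|\zeta_\alpha|;\ \rho_\alpha|\zeta_\alpha|>1\big]\le C\sqrt\delta\,N.
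\]

Reveal the $\zeta_\alpha$ one at a time. Removing $Y_\alpha$ from the sum changes $\|Y\|_{S_1}$ by at most $\|Y_\alpha\|_{S_1}\le\sqrt d$. So the Doob martingale of $\|Y\|_{S_1}$ has increments bounded by $b=2\sqrt d$, and its total conditional variance is at most $V=\sum_\alpha\E\|Y_\alpha\|_{S_1}^2\le C\delta N$. Freedman's inequality \cite{Fre75} bounds the probability of an upward deviation $t$ by $(eV/bt)^{t/b}$. For small $\delta$, this gives
\[
 \pr\big(\|Y\|_{S_1}>\varepsilon^2N\big)\le(C\delta/\varepsilon^2)^{c_0\varepsilon^2N}.
\]

Take a union bound over the at most $4^{qN}$ boxes and their vertices. If $\delta$ is small enough, the total failure probability is at most $e^{-2N}$. Outside this event, each $Y(u)$ has at most $\varepsilon N$ singular values above $\varepsilon$. Hence $\fd(Z(u))\le2\varepsilon$. \qed

\subsection{Proof of the extension in Section \ref{sec:extensions}}\label{sec:proof_extension}
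Here $d$ is fixed and $\|U\|,\|V\|\le1$. Our tail or integrability hypotheses bound the means and the variances $\theta_\alpha$. By \eqref{eq:entries}, the means of the $\xi_{de_k}$ contribute a diagonal matrix of norm $O(N^{-1/2})$, uniformly in $U$. So we may assume that all the variables are centered.

For $\alpha=(d-1)e_k+e_l$ with $l\ne k$, put
\[
 F_\alpha(U)=\sqrt{(d-1)/N}\;U_{qe_k}\,(e_ke_l^{\mathsf T}+e_le_k^{\mathsf T}).
\]
Put $F_\alpha(U)=0$ for the other exceptional $\alpha$, and let $G_\alpha=A_\alpha(U)-F_\alpha(U)$ for all exceptional $\alpha$. A nonzero entry $(G_\alpha)_{kl}$ has either $k=l$, or $\alpha_k,\alpha_l\ge2$. In each case, $k$ and $\alpha-e_k-e_l$ determine $l$ and $\alpha$. So \eqref{eq:entries} gives $\sum_\alpha\|G_\alpha e_k\|^2=O(1/N)$, uniformly in $k$. Each $G_\alpha$ is supported on two coordinates, so $G_\alpha^2\preceq2\operatorname{diag}(G_\alpha^2)$. Therefore
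\begin{equation}\label{eq:exceptional}
 \sigma(G)^2=O(1/N),\qquad\sum_{\alpha\text{ exceptional}}\|A_\alpha(U)\|_F^2=O(1).
\end{equation}

Consider Theorem \ref{thm:bulk}. By \eqref{eq:exceptional}, changing the exceptional variances changes the free models by $o(1)$ in $\|\cdot\|_2$, while their operator norms stay bounded. So Step 1 of Section \ref{sec:bulk} still gives the moments of $s$, up to $o(1)$. The other steps are unchanged, except that we do not rescale the exceptional variables after truncation.

For Theorem \ref{thm:main}, the four steps of the proof apply with $y_i=\sum_\alpha\theta_\alpha^{1/2}A_\alpha(U_i)\otimes s_\alpha$. It remains to check Proposition \ref{prop:identification}. The map $\eta_{U,V}$ acquires the extra term $\sum_\alpha(\theta_\alpha-1)A_\alpha(U)BA_\alpha(V)$. By \eqref{eq:exceptional}, we may replace $A_\alpha$ by $F_\alpha$ in this term, at a cost of $O(N^{-1/2})\|B\|$.

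Expanding $F_\alpha(U)BF_\alpha(V)$ gives four sums. Since $\sum_k|U_{qe_k}V_{qe_k}|\le1$, three of them have norm $O(\|B\|/N)$. The fourth is the diagonal matrix with entries
\[
 (d-1)\,U_{qe_k}V_{qe_k}\cdot\frac1N\sum_{l\ne k}(\theta_{(d-1)e_k+e_l}-1)B_{ll}.
\]
For $B\in\fB$, the last factor equals $(\bar\theta_k-1)\chi(B)+o(1)$ along $\omega$, uniformly in $k$. So the first Fock system satisfies the same relations, with $\Gamma(U,V)$ replaced by
\[
 \Gamma(U,V)+(d-1)\operatorname{diag}\big((\bar\theta_k-1)U_{qe_k}V_{qe_k}\big)_k=\big(\inn{a_k^*U}{\Theta a_l^*V}\big)_{k,l}.
\]
The added matrix has bounded trace norm, so it does not change the value of $\chi$. The right side is exactly the matrix that replaces $\Gamma(U,V)$ in \eqref{eq:cstarc} for the modified operators $\cc(U)$. The second Fock system therefore satisfies the same relations, and the proof concludes as before. \qed

\end{document}
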